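\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}

\begin{document}
\title{A Hybrid Painlev\'e Model of Every Even Order:\\ Coalescence, B\"acklund Symmetries and Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $n$ we construct one family of Hamiltonian systems of order $2n$ that contains the $A^{(1)}_{2n}$ and $A^{(1)}_{2n+1}$ Painlev\'e systems, the higher Painlev\'e I and II equations, and a system with $D^{(1)}_{2n+2}$ symmetry. For $n=1$ it contains all six Painlev\'e equations. Every member has the Painlev\'e property, and a single B\"acklund formula applies throughout the family. We use it to find all limits of potentials of periodic dressing chains of bounded period and to follow the affine Weyl group through coalescence. We also determine all quadratic additions to the $A^{(1)}_{2n}$ Hamiltonian, with arbitrary time-dependent coefficients, that keep the Painlev\'e property.
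\end{abstract}

\section{Introduction}

A differential equation has the Painlev\'e property if its solutions continue meromorphically along every path that avoids the fixed singularities. The six Painlev\'e equations are linked by coalescence limits, and so are their affine Weyl groups of B\"acklund transformations \cite{STT}. Higher order analogues of P$_{\rm IV}$ and P$_{\rm V}$ are given by the $N$-periodic dressing chain \cite{VS,Adler}
\begin{equation}\label{chain}
(w_i+w_{i+1})'=w_{i+1}^2-w_i^2+\alpha_i,\qquad i\in\mathbb Z/N,\qquad \sigma=\sum_i\alpha_i ,
\end{equation}
where $'=d/dz$. This is a form of the Noumi--Yamada system of type $A^{(1)}_{N-1}$ \cite{NY,Takasaki}. For $N=3$ the variables $f_i=w_i+w_{i+1}$ satisfy the symmetric P$_{\rm IV}$ equations.

Alves, Aratyn, Gomes and Zimerman \cite{AAGZ} added quadratic terms to the P$_{\rm IV}$ Hamiltonian and obtained two hybrids of P$_{\rm IV}$ and P$_{\rm II}$. In their coalescence model the symmetry drops from $A^{(1)}_2$ to $A^{(1)}_1$ in the limit. In their deformed model one reflection survives and one family of poles passes the Kovalevskaya--Painlev\'e test (see also \cite{AAGZ2}). They asked whether further Painlev\'e and Ince equations can be joined in a mixed model.

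Several partial unifications are known. In order two there is the master equation SD-I of Cosgrove and Scoufis \cite{CS}, whose P$_{\rm VI}$ case also arises from generalized ladder operators \cite{MP}. In order four there is the degeneration scheme of \cite{KNS}. In arbitrary order, dressing chains \cite{VS,Takasaki} and string equations of the KdV hierarchy \cite{AK} have been studied as separate classes.

Here we answer the question of \cite{AAGZ} in every even order, and we classify both the coalescence limits and the admissible deformations. The unknowns of our model are a function $u(z)$ and a polynomial
\[
v=t(z)\lambda^n+v_1(z)\lambda^{n-1}+\dots+v_n(z),\qquad t'\not\equiv0 .
\]
They are required to satisfy, identically in $\lambda$,
\begin{equation}\label{model}
2v'v'''-v''^{\,2}-4(u-\lambda)v'^{\,2}+F(\lambda,v)=0,\qquad
F=\Delta(\lambda)v^2+2P(\lambda)v+Q(\lambda).
\end{equation}
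The parameters are the constant coefficients of the polynomials
\[
\Delta=\sigma^2-4\kappa\lambda,\qquad P=-4\mu\lambda^{n+1}+\cdots,\qquad Q=-4\nu\lambda^{2n+1}+\cdots,
\]
where the dots stand for arbitrary lower terms. The only restriction is that $g(t)=\kappa t^2+2\mu t+\nu$ is not identically zero. We prove four results.

\begin{enumerate}
\item[(A)] \emph{The model \eqref{model} is a Hamiltonian system of order $2n$. For all parameters it has the Painlev\'e property in the variable $t$, with fixed singularities at most at $\infty$ and the zeros of $g$. Its members with $\kappa=0$, $\sigma\ne0$ are the chains \eqref{chain} of periods $2n+1$ and $2n+2$ with $\sigma\ne0$.} See section \ref{s:model} and the appendices.

\item[(B)] \emph{Locally, the limits of potentials of chains with $\sigma\neq0$ and period at most $N$ are exactly the potentials of the members with $\kappa=0$ and level at most $N$.} The level is $2n+1$ if $\mu=0$ and $2n+2$ otherwise. The limits include the P$_{\rm I}$ and P$_{\rm II}$ hierarchies and the coupled P$_{\rm II}$ systems. See section \ref{s:coal}.

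\item[(C)] \emph{One B\"acklund formula holds throughout the family. Under explicit nonresonance conditions it generates affine Weyl groups of types $D^{(1)}_{2n+2}$, $A^{(1)}_{N-1}$ and $(A^{(1)}_1)^m$, and the last group is a coalescence limit of a subgroup of the extended $A^{(1)}_{N-1}$ group.} See section \ref{s:back}.

\item[(D)] \emph{Add to the $A^{(1)}_{2n}$ Hamiltonian any polynomial of degree at most two with holomorphic coefficients. The result has the Painlev\'e property if and only if a shift, a scaling and a change of time turn it into \eqref{chain} with constant $\alpha_i$.} See section \ref{s:def}. In particular, one surviving reflection is not enough, and the deformed P$_{\rm II-IV}$ model of \cite{AAGZ} has multivalued solutions.
\end{enumerate}

\section{The structure of the hybrid model, definition and special cases}\label{s:model}

Throughout we write
\[
b=v',\qquad q=u-\lambda,\qquad Z=\Delta v+P,\qquad R=P^2-\Delta Q=Z^2-\Delta F .
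\]
We call $u$ the potential. We allow $n=0$, where it is elementary.

\subsection{The equations and their Hamiltonian}\label{s:eq}

The coefficient of $\lambda^{2n+1}$ in \eqref{model} gives $t'^2=g(t)$. The derivative of \eqref{model} is $2b$ times
\begin{equation}\label{lin}
b'''-4qb'-2u'b+Z=0 .
\end{equation}
Conversely, \eqref{lin} and $t'^2=g$ imply \eqref{model}, with the lower coefficients of $Q$ as first integrals.

The coefficient of $\lambda^{n+1}$ in \eqref{lin} is $t''=\kappa t+\mu$. That of $\lambda^n$ determines $t'u'$, and that of $\lambda^{n-j}$ determines $v_j''''$. Let a dot denote $d/dt$. Then $v''=g\ddot v+\frac12\dot g\dot v$ and $u'v'=g\dot u\dot v$. So in the variable $t$, equation \eqref{lin} is a system of order $4n+1$, solved for its highest derivatives. Its right hand sides are polynomial in the unknowns, the parameters, $t$ and $1/g$.

We now fix $Q$. Let $\lambda_1,\dots,\lambda_n$ be the zeros of $b$, assumed distinct, and put $p_j=v(\lambda_j)$ and $c_j=b'(\lambda_j)$, where the prime is taken at fixed $\lambda$. Then \eqref{model} gives
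\begin{equation}\label{surf}
c_j^2=F(\lambda_j,p_j),\qquad j=1,\dots,n .
\end{equation}
Conversely, prescribe such data at a point where $t'\ne0$. Interpolation gives $v,b,b'$ with leading coefficients $t,t',t''$. The quotient $W=(b'^2-F)/b$ is a polynomial with leading term $4t'\lambda^{n+1}$, and \eqref{model} reads $2b''=W+4qb$. The coefficient of $\lambda^n$ fixes $u$, and the others fix $b''$. These are initial values for \eqref{lin}. Hence for every $F$ the solutions depend on the $2n$ constants $\lambda_j,p_j$.

Put $\Pi=\prod_j(\lambda-\lambda_j)$. Differentiating $b(\lambda_j)=0$ and $v(\lambda_j)=p_j$ gives
\[
\lambda_j'=-\frac{c_j}{t'\,\Pi_\lambda(\lambda_j)},\qquad p_j'=v_\lambda(\lambda_j)\,\lambda_j' .
\]
By Lagrange interpolation, $\partial v_1/\partial p_j=1/\Pi_\lambda(\lambda_j)$ and $\partial v_1/\partial\lambda_j=-v_\lambda(\lambda_j)/\Pi_\lambda(\lambda_j)$. So these are Hamilton's equations for
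\begin{equation}
H=v_1/t',\qquad \{p_j,\lambda_j\}=c_j ,
\end{equation}
all other brackets between the coordinates being zero. The Painlev\'e property is proved in Appendices \ref{a:gen} and \ref{a:all}.

\subsection{The six Painlev\'e equations}

For $n=1$ put $v=t\lambda+h(t)$. Then $\lambda_1=-\dot h$, $p_1=h-t\dot h$ and $c_1=g\ddot h$, so \eqref{surf} becomes
\begin{equation}\label{sd}
g(t)^2\,\ddot h^2=F(-\dot h,\;h-t\dot h).
\end{equation}
Conversely, let $h$ solve \eqref{sd} with $\ddot h\not\equiv0$. The derivative of $b'^2-F=bW$ shows that $b$ divides $2b''-W$, which defines $u$.

Equation \eqref{sd} is SD-I of \cite{CS} with leading polynomial of degree at most two. Substitution gives the $\sigma$-forms \cite{JM,Okamoto} of all six equations:
\[
\begin{array}{c|c|l}
 & -g & F\\ \hline
{\rm P_I}&1&4\lambda^3+2v\\
{\rm P_{II}}&1&4\lambda^3-2\lambda v+\beta^2\\
{\rm P_{III}}&t&(4\lambda^2-1)v+\beta_1\beta_2\lambda+\frac14(\beta_1^2+\beta_2^2)\\
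{\rm P_{IV}}&1&4v^2+4\prod_{j=1}^3(\lambda-\beta_j)\\
{\rm P_V}&t&\big(v+2\lambda^2-\lambda\sum_{j=1}^4\beta_j\big)^2-4\prod_{j=1}^4(\lambda-\beta_j)\\
{\rm P_{VI}}&t(t-1)&\lambda^{-1}\big[(2\lambda v-\lambda^2-\beta_1\beta_2\beta_3\beta_4)^2-\prod_{j=1}^4(\lambda-\beta_j^2)\big]
\end{array}
\]

\subsection{The Lax matrix and dressing chains}\label{s:chain}

Consider the matrix equation
\begin{equation}\label{lax}
M'=\begin{pmatrix}0&1\\q+\delta/2&0\end{pmatrix}M-M\begin{pmatrix}0&1\\q-\delta/2&0\end{pmatrix}.
\end{equation}
Comparison of entries shows that it is equivalent to
\begin{equation}\label{M}
M=\begin{pmatrix}\frac12(y-b')&b\\ qb-\frac12b''&\frac12(y+b')\end{pmatrix},\qquad
y'=\delta b,\qquad b'''-4qb'-2u'b+\delta y=0 .
\end{equation}
Moreover
\begin{equation}\label{det}
4\det M=y^2+2bb''-b'^2-4qb^2 .
\end{equation}
Thus a solution of \eqref{model} gives a solution of \eqref{lax} with $\delta^2=\Delta\neq0$, $y=Z/\delta$ and $\det(\delta M)=R/4$. The correspondence with chains now follows from the transfer matrix method of \cite{VS,Takasaki}.

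\medskip\noindent\emph{From a chain to the model.} Let $w_i$ solve \eqref{chain}, with $N=2n+1$, or with $N=2n+2$ and $\sigma\ne0$. Choose $e_0$, and put $e_{i+1}=e_i+\alpha_i$ and $u_i=w_i^2-w_i'+e_i$. Then $u_{i+1}=u_i+2w_i'$ and $u_N=u_0+\sigma$. We call $u=u_0$ the potential of the chain. The matrices
\[
T_i=\begin{pmatrix}w_i&1\\w_i^2+e_i-E&w_i\end{pmatrix},\qquad
U_i=\begin{pmatrix}0&1\\u_i-E&0\end{pmatrix},\qquad E=\lambda+\frac\sigma2,
\]
satisfy $T_i'=U_{i+1}T_i-T_iU_i$ and $\det T_i=E-e_i$. So $M=T_{N-1}\cdots T_0$ solves \eqref{lax} with $\delta=\sigma$.

The first row of $M$ expresses $(\partial+w_{N-1})\cdots(\partial+w_0)\psi$ through $\psi,\psi'$ when $\psi''=(u-E)\psi$. For odd $N$ it follows that $b=(-\lambda)^n+\cdots$ and $\deg y\le n$. For even $N$ it follows that $b=(-\lambda)^n\sum w_i+\cdots$ and $y=2(-\lambda)^{n+1}+\cdots$. Take a primitive $v$ of $b$ of degree $n$. Then $\Theta=y-\sigma v$ is independent of $z$, and \eqref{det} is \eqref{model} with
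\[
F=(\sigma v+\Theta)^2-4\prod_{i=0}^{N-1}\big(\lambda+\tfrac\sigma2-e_i\big).
\]
This is a member with $\kappa=0$ and level $N$. For odd $N$ it has $g=1$.

\medskip\noindent\emph{From the model to a chain.} Let $\kappa=0$ and $\sigma\ne0$, and take a solution of level $N$ holomorphic in a disc. Put $L=-\partial^2+u$ and $\delta=\sigma$. Form an operator $\Lambda$ from $M_{11}+b\,\partial$ by replacing each $\lambda^j$ with a right factor $(L-\sigma/2)^j$. It has order $N$ and a constant leading coefficient, which is $\pm t'$ if $\mu=0$ and $\pm2\mu/\sigma$ otherwise.

By \eqref{lax}, $(L+\sigma)\Lambda=\Lambda L$ on all eigenfunctions of $L$, hence identically. So $\ker\Lambda$ contains an eigenfunction $\psi$ of $L$, with eigenvalue $e_0$ say. With $w_0=-\psi'/\psi$ we get
\[
u=w_0^2-w_0'+e_0,\qquad \Lambda=\Lambda_1(\partial+w_0),\qquad (L+\sigma)\Lambda_1=\Lambda_1(L+2w_0').
\]
Repeat this with $\ker\Lambda_1=(\partial+w_0)\ker\Lambda$. After $N$ steps the remaining factor is constant, so $u_N=u+\sigma$. The $w_i$ are meromorphic in the disc and solve \eqref{chain}. The matrix $M$ is a constant multiple of $T_{N-1}\cdots T_0$, so \emph{the numbers $e_i-\sigma/2$ are the zeros of $R=P^2-\sigma^2Q$}.

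\section{Coalescence in the setting of periodic dressing chains}\label{s:coal}

For $\kappa=\sigma=0$, equation \eqref{lin} becomes the KdV string equation
\begin{equation}\label{string}
b'''-4(u-\lambda)b'-2u'b+P(\lambda)=0 .
\end{equation}
Its special cases are described in \cite{AK}. For $\mu=0$ it gives the stationary KdV equations if $P=0$, the P$_{\rm I}$ hierarchy if $\deg P=0$, and the P$_{\rm II}$ hierarchy in its P$_{34}$ form if $\deg P=1$. If $P$ has degree $n$ and simple zeros, it gives the $n$-component P$_{34}$ system, a form of the coupled P$_{\rm II}$ system. For $\mu\ne0$ and simple zeros it gives the multi-component P$_{\rm III}$ system. We show that all these are limits of chains and that no other new limits exist.

\subsection{Every string equation is a limit}

Take a solution of \eqref{string} of level $N$, holomorphic near a point $z_0$ where $t'\neq0$. Choose the primitive $v$ with $v(z_0)=0$. Keep $P$ and the initial values in \eqref{lin}, and let $\sigma$ vary. By \eqref{model} at $z_0$, the polynomial $Q$ does not change.

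The solution is holomorphic in $(\sigma,z)$ near $(0,z_0)$. For $\sigma\ne0$ its potential belongs to an $N$-periodic chain, by section \ref{s:chain}. Hence \emph{the given potential is a uniform limit, near $z_0$, of potentials of $N$-periodic chains}. The parameters $\alpha_i=e_{i+1}-e_i$ along this limit are read off from the zeros of $P^2-\sigma^2Q$.

\subsection{There are no other limits}

\emph{Let $u^{(k)}$ be holomorphic in a disc and converge locally uniformly to $u$. Suppose that each $u^{(k)}$ is the potential of a meromorphic chain of period at most $N$, with arbitrary parameters and $\sigma_k\ne0$. Then $u$ is the potential of a member of \eqref{model} with $\kappa=0$ and level at most $N$.}

To prove this, put $n=\lfloor(N-1)/2\rfloor$. Write the nonzero polynomial $b$ of the $k$-th chain as $\sum_{j=0}^nb_j\lambda^{n-j}$, where leading coefficients may vanish. The derivative of \eqref{lin} gives
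\begin{equation}\label{rec}
4b_{j+1}''=-(\mathcal T_k+\sigma_k^2)\,b_j\quad(-1\le j\le n),\qquad b_{-1}=b_{n+1}=0,
\end{equation}
where $\mathcal T_kb=\big(b'''-4u^{(k)}b'-2(u^{(k)})'b\big)'$. In particular the $b_j$ are holomorphic. If $N$ is odd, $b_0$ is constant.

Suppose that $\sigma_k\to\infty$ along a subsequence. The functions $\beta_j=\sigma_k^{-2j}b_j$ satisfy
\[
4\beta_{j+1}''=-\beta_j-\sigma_k^{-2}\mathcal T_k\beta_j .
\]
Rescale them so that the vector of all $\beta_j,\beta_j'$ at the centre of the disc has norm one. Pass to a subsequence along which this vector converges. By induction on $j$, each $\beta_j$ converges locally uniformly. The limits satisfy $\beta_j=-4\beta_{j+1}''$ and $\beta_{n+1}=0$. So they all vanish, contrary to the normalization.

Thus $\sigma_k$ is bounded, and we may assume $\sigma_k\to\sigma$. The same normalization and induction, applied to \eqref{rec}, give a nonzero polynomial $b$ of degree $n'\le n$ with
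\[
(b'''-4qb'-2u'b)'+\sigma^2b=0 .
\]
One integration yields \eqref{lin} with $\kappa=0$ and $\deg P\le n'+1$. If $N$ is odd and $n'=n$, then $\mu=b_0'=0$. So the level is at most $N$. This completes the proof of (B).

\section{B\"acklund transformations of the hybrid model}\label{s:back}

The transformations below come from Darboux transformations of $L$, as do those of \cite{Adler} for chains and of \cite{AK} for string equations. The new feature is a formula valid for all $\Delta$, $P$ and $Q$ at once.

\subsection{One formula for all members}

Call $\ell=(a,d,\theta)\in\mathbb C^3$ a \emph{line} if $F(a,v)=(dv+\theta)^2$ for all $v$, that is,
\[
\Delta(a)=d^2,\qquad P(a)=d\theta,\qquad Q(a)=\theta^2 .
\]
Lines exist exactly over the zeros of $R$. For a solution with $b(a)\not\equiv0$ put
\begin{equation}\label{w}
w=\frac{d\,v(a)+\theta-b'(a)}{2b(a)},\qquad e=a+\frac d2 .
\end{equation}
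Equation \eqref{model} at $\lambda=a$ says that $u=w^2-w'+e$. Define $\tilde a=a+d-\kappa$ and
\begin{equation}\label{BT}
\begin{gathered}
\tilde u=u+2w',\qquad \tilde v=v+\frac{b'+2wb-dv-\theta}{2(\lambda-a)},\qquad
S=\theta+\frac{P-P(a)}{2(\lambda-a)},\\
\tilde P=P-d\,(S-\theta)-2\kappa\theta,\qquad
\tilde Q=S^2+(\lambda-\tilde a)\,\frac{Q-Q(a)}{\lambda-a}.
\end{gathered}
\end{equation}
All the quotients are polynomials in $\lambda$, and $t$ and $g$ are unchanged. We claim that \emph{$(\tilde u,\tilde v)$ solves \eqref{model} with the parameters $\Delta,\tilde P,\tilde Q$}.

Put
\[
\tau=\lambda-e,\qquad h=\tfrac12b'+wb,\qquad V=h+\tau v=(\lambda-a)\tilde v+\tfrac12\theta,\qquad B=V'.
\]
Since $q=w^2-w'-\tau$, we have the identity
\begin{equation}\label{id}
2bb''-b'^2-4qb^2=4\big(b(h'+\tau b)-h^2\big).
\end{equation}
So \eqref{model} reads $4bB=4h^2-F$. Similarly, \eqref{lin} reads $2(h''-2wh')+4\tau b'+Z=0$. For $\tilde h=\frac12B'-wB$, this equation and $Z'=\Delta b$ give
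\begin{equation}\label{ht}
\tilde h=-\tfrac14Z-\tau h,\qquad \tilde h'+\tau B=(\tau^2-\tfrac14\Delta)\,b .
\end{equation}
Now apply \eqref{id} with $-w$ and $B$ in place of $w$ and $b$:
\begin{equation}\label{key}
\begin{split}
2BB''-B'^2-4(\tilde u-\lambda)B^2&=(\tau^2-\tfrac14\Delta)(4h^2-F)-4\big(\tfrac14Z+\tau h\big)^2\\
&=-\big(\Delta V^2+2\tau PV+\tau^2Q+\tfrac14R\big).
\end{split}
\end{equation}
Insert $V=(\lambda-a)\tilde v+\theta/2$ in the last bracket. The coefficient of $2(\lambda-a)\tilde v$ is $\tau P+\theta\Delta/2=(\lambda-a)\tilde P$. The term free of $\tilde v$ is
\[
\big(\tfrac12P+\theta\tau\big)^2+(Q-\theta^2)\big(\tau^2-\tfrac14\Delta\big)=(\lambda-a)^2\tilde Q ,
\]
because $\frac12P+\theta\tau=(\lambda-a)S$ and $\tau^2-\frac14\Delta=(\lambda-a)(\lambda-\tilde a)$. Division of \eqref{key} by $(\lambda-a)^2$ proves the claim.

Evaluating $\Delta,\tilde P,\tilde Q$ at $\tilde a$ shows that
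\[
\tilde\ell=\big(\tilde a,\;2\kappa-d,\;-S(\tilde a)\big)
\]
is a line of the new model, with the same $e$. By \eqref{ht}, $\tilde h+\tau V=(\tau^2-\frac14\Delta)v-\frac14P$. This can be written as
\begin{equation}\label{inv}
\tfrac12\tilde v''-w\tilde v'+\tau\tilde v=(\lambda-\tilde a)v-\tfrac12S .
\end{equation}
Suppose $\tilde v'(\tilde a)\not\equiv0$. At $\lambda=\tilde a$, equation \eqref{inv} says that the function \eqref{w} of $\tilde\ell$ is $-w$. The derivative of \eqref{inv} then says that the transformation along $\tilde\ell$ restores $u$ and $b$.

From now on we identify solutions that differ by adding to $v$ a constant polynomial of degree less than $n$, with the corresponding changes of $F$ and $\theta$. This does not affect $u$, $b$, $R$, $a$, $d$ or $w$.

\subsection{The group structure}

Take two lines with $a_1\ne a_2$ and $e_1\ne e_2$, and transform along $\ell_1$. At $\lambda=a_2$ the last bracket in \eqref{key} equals $(d_2V_1+\tau_1\theta_2)^2$. So $\ell_2$ is carried to the line
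\begin{equation}\label{tr}
(a_2,d_2,\theta_2^*),\qquad \theta_2^*=\theta_2+\frac{d_2\theta_1-d_1\theta_2}{2(a_2-a_1)} .
\end{equation}
Put $\chi=(e_2-e_1)/(w_1-w_2)$ and $\psi_j=\exp(-\int w_j)$. Then $\chi-w_1$ is minus the logarithmic derivative of $(\partial+w_1)\psi_2$. Hence
\begin{equation}\label{crum}
(\partial+\chi-w_1)(\partial+w_1)=(\partial+\chi-w_2)(\partial+w_2),
\end{equation}
since both sides annihilate $\psi_1$ and $\psi_2$. By \eqref{ht},
\[
V_{12}:=\tfrac12B_1'+(\chi-w_1)B_1+\tau_2V_1=-\tfrac14Z+\tau_1\tau_2v+(e_1-e_2)h_1+\chi B_1 .
\]
Since $B_j=\frac12b''+w_jb'+(w_j^2-q)b$, we have $B_1-B_2=(w_1-w_2)(h_1+h_2)$. Therefore $V_{12}=V_{21}$.

At $\lambda=a_2$ we have $V_2=\theta_2/2$, so $V_{12}=V_{21}=(a_2-e_1)\theta_2/2$ there. In terms of $\tilde v$ this reads
\[
\tilde v''+2(\chi-w_1)\tilde v'-d_2\tilde v=\theta_2^*\qquad\text{at }\lambda=a_2 .
\]
Thus the function \eqref{w} of the line \eqref{tr} is $\chi-w_1$.

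Now let $a_1,\dots,a_m$ be the zeros of $R$ if $\Delta\not\equiv0$, and the zeros of $P$ if $\Delta\equiv0$. Assume that they are simple, and mark a line $\ell_j$ over each. Impose the following nonresonance conditions, for all $j$ and all $i\ne j$:
\begin{equation}\label{nonres}
\begin{array}{ll}
d_i\pm d_j\notin2\kappa\mathbb Z&\text{if }\kappa\ne0,\\
a_i-a_j\notin\sigma\mathbb Z&\text{if }\kappa=0,\ \sigma\ne0,\\
2\theta_j\notin P_\lambda(a_j)\mathbb Z&\text{if }\kappa=\sigma=0 .
\end{array}
\end{equation}
Then the $e_j$ are distinct. Also $b(a_j)\not\equiv0$ for every solution. Indeed, if $b(a_j)\equiv0$, then \eqref{model} and \eqref{lin} show that $F(\lambda,v)$ and $Z^2$ vanish to second order at $a_j$. This makes $a_j$ a multiple zero of $R$, and for $\Delta\equiv0$ it gives $\theta_j=0$.

Let $r_j$ be the transformation \eqref{BT} along $\ell_j$. It replaces $\ell_j$ by $\tilde\ell_j$ and carries the other marks by \eqref{tr}. Let $\iota_j$ fix the solution and change the signs of $d_j$ and $\theta_j$. From \eqref{key} one finds $\tilde R=R\,(\lambda-\tilde a_j)/(\lambda-a_j)$, so our assumptions are preserved. \emph{For $i\neq j$ we have}
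\begin{equation}\label{rel}
r_j^2=\iota_j^2=1,\qquad r_ir_j=r_jr_i,\qquad r_i\iota_j=\iota_jr_i,\qquad \iota_i\iota_j=\iota_j\iota_i .
\end{equation}

The relation $r_i\iota_j=\iota_jr_i$ holds because \eqref{tr} is linear in $(d_2,\theta_2)$. The relations among the $r_j$ can be checked on $u$, $b$ and the triples $(a_j,d_j,w_j)$, which determine the marks.

The map $r_1$ sends $(w_1,w_2)$ to $(-w_1,\chi-w_1)$, and this is an involution. Together with \eqref{inv} it gives $r_1^2=1$. In either order, $r_1$ and $r_2$ send
\[
u\mapsto u+2\chi',\qquad b\mapsto\frac{V_{12}'}{(\lambda-a_1)(\lambda-a_2)},\qquad
(w_1,w_2)\mapsto(w_2-\chi,\;w_1-\chi),
\]
and they act on the other $\psi_j$ by \eqref{crum}. This proves \eqref{rel}.

Adding the permutations of the marks, we obtain an action of $\mathbb Z^m\rtimes(\mathbb Z_2^m\rtimes S_m)$, with translations $\iota_jr_j$. It takes three forms.
\begin{enumerate}
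\item[(1)] For $\kappa\ne0$ it acts by permutations of the $d_j$ and by $d_j\mapsto\pm d_j+2\kappa k_j$, $k_j\in\mathbb Z$. It therefore contains the affine Weyl group $D^{(1)}_m$. Here $m=2n+2$ when $\mu^2\ne\kappa\nu$.

\item[(2)] For $\kappa=0$, $\sigma\ne0$, the number $m$ is the level $N$. Choose all $d_j=\sigma$. The permutations and the translations $a_j\mapsto a_j+\sigma$ form the extended affine Weyl group $\mathbb Z^N\rtimes S_N$ of type $A^{(1)}_{N-1}$. A permutation reorders the eigenvalues $e_j$ in the factorization of $\Lambda$.

\item[(3)] For $\kappa=\sigma=0$ the $a_j$ are fixed. The maps $\iota_j$ and $r_j$ send $\theta_j$ to $-\theta_j$ and to $-\theta_j-\frac12P_\lambda(a_j)$. They generate $(A_1^{(1)})^m$, the group found in \cite{AK} for the multi-component P$_{34}$ and P$_{\rm III}$ systems.
\end{enumerate}

\subsection{The B\"acklund group under coalescence}

Let $\kappa=0$ and let $P,Q$ be holomorphic in $\sigma$. Assume that at $\sigma=0$ they satisfy the hypotheses of case (3). By the implicit function theorem, the equations $P(a)=\sigma\theta$ and $Q(a)=\theta^2$ have holomorphic solutions near $(a_j,\pm\theta_j)$. They give $2m$ lines $\ell_j^\pm=(a_j^\pm,\sigma,\theta_j^\pm)$ with
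\begin{equation}\label{split}
a_j^+-a_j^-=\frac{2\sigma\theta_j}{P_\lambda(a_j)}+O(\sigma^2).
\end{equation}
Thus $2m$ zeros of $R$ merge in pairs, while the other $N-2m$ tend to infinity. We mark the limit by the limits of the $\ell_j^+$.

The transposition of $\ell_j^+$ and $\ell_j^-$ tends to $\iota_j$. The translation along $\ell_j^+$ is given by \eqref{BT}, which is regular at $\sigma=0$, and it tends to $\iota_jr_j$. A denominator vanishes only in formula \eqref{tr} for the partner $\ell_j^-$. By \eqref{split},
\[
\theta_j^-+\frac{\sigma(\theta_j^+-\theta_j^-)}{2(a_j^--a_j^+)}\longrightarrow-\theta_j-\tfrac12P_\lambda(a_j).
\]
This is minus the limit of the new $\theta_j^+$. So the lines remain paired and the argument can be repeated.

Hence \emph{every element of $(A_1^{(1)})^m$ is the limit of a fixed element of the extended $A^{(1)}_{N-1}$ group}. This completes (C). The reduction from $A_2^{(1)}$ to $A_1^{(1)}$ in \cite{AAGZ,STT} is the case $N=3$, $m=1$.

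For example, take $n=1$, $t=z$, $\Delta=0$ and $P=2p\lambda$. Then $b=\lambda+\frac12(u-pz-c)$ with a constant $c$. For a line $(0,0,\theta)$ we have $u=w^2-w'$, and \eqref{w} becomes
\[
w''=2w^3-2(pz+c)w-p-2\theta .
\]
This is P$_{\rm II}$ for $p\ne0$ and Ince's equation I$_8$ for $p=0$. The equation I$_{30}$ of \cite{AAGZ} is the chain with $N=3$, $\sigma=0$, so it too belongs to $\Delta=P=0$.

\section{Deformations of the $A^{(1)}_{2n}$ model}\label{s:def}

Let $N=2n+1\ge3$. The Poisson brackets of the $f_i=w_i+w_{i+1}$ are constant, and $\sum f_i$ is a Casimir function \cite{NY}. Adding terms of degree at most two to the Hamiltonian therefore gives a system
\begin{equation}\label{def}
(w_j+w_{j+1})'=w_{j+1}^2-w_j^2+\sum_kc_{jk}(z)w_k+\beta_j(z),\qquad 2\sum_jw_j=C(z).
\end{equation}
We treat all such systems, Hamiltonian or not, whose coefficients are holomorphic in a disc and whose flow preserves the constraint. The latter condition implies that $\sum_jc_{jk}$ is independent of $k$.

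To find necessary conditions we use Painlev\'e's small parameter method \cite{Ince}. Fix a point $z_0$ and an index $i$, and put $z=z_0+\epsilon\zeta$ and $w_j=W_j/\epsilon$. At $\epsilon=0$ there is the solution $W_j=a_j/\zeta$, where now $a_i=-1$, $a_{i+1}=1$ and all other $a_j$ vanish.

Choose initial values $a+O(\epsilon)$ at $\zeta=1$ that are holomorphic in $\epsilon$ and satisfy the constraint. For small $\epsilon$ the solution
\[
W=a/\zeta+\epsilon W^{(1)}+\epsilon^2W^{(2)}+\cdots
\]
continues around $|\zeta|=1$. If \eqref{def} has the Painlev\'e property, every $W^{(k)}$ returns to its initial value.

\subsection{The quadratic terms}

For $j\notin\{i-1,i,i+1\}$ we have $a_j=a_{j+1}=0$, so
\[
\frac{d}{d\zeta}\big(W_j^{(1)}+W^{(1)}_{j+1}\big)=\frac{c_{j,i+1}(z_0)-c_{j,i}(z_0)}{\zeta}.
\]
The numerator must vanish for all such $i$ and all $z_0$. So for fixed $j$ the $c_{jk}$ with $k\ne j,j+1$ are all equal. By the constraint, their contribution can be absorbed in $\beta_j$.

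After this, $c_{jj}+c_{j-1,j}=2\gamma(z)$ is independent of $j$. With $\xi_j=\frac14(c_{j-1,j}-c_{jj})$, the linear terms in \eqref{def} are
\[
\gamma\,(w_j+w_{j+1})+2\xi_{j+1}w_{j+1}-2\xi_jw_j .
\]
They are removed by the substitution
\begin{equation}\label{gauge}
w_j(z)=\varphi'(z)\,\hat w_j(\varphi(z))-\xi_j(z),\qquad \varphi''=\gamma\varphi',\quad\varphi'\ne0 .
\end{equation}
Dropping hats, we are left with \eqref{chain} with variable parameters $\alpha_j(z)$, and with a new function $C$ satisfying $C'=\sum\alpha_j$.

\subsection{The Painlev\'e property and the surviving reflections}

For this system we may take $W^{(1)}=k$, a constant vector with $k_i=k_{i+1}=0$ and $2\sum k_j=C(z_0)$. At the next order $W^{(2)}=l\zeta$ is a solution if
\[
(1+2a_j)\,l_j+(1-2a_{j+1})\,l_{j+1}=k_{j+1}^2-k_j^2+\alpha_j(z_0).
\]
Since $N$ is odd, the determinant of this system is $\prod(1+2a_j)+\prod(1-2a_j)=-6$. So $l$ exists. Summing the equations gives $2\sum l_j=C'(z_0)$, so the constraint allows initial values $a+\epsilon k+\epsilon^2l+O(\epsilon^3)$.

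With this choice, $\Phi=W_i+W_{i+1}=O(\epsilon^2)$ and $W_{i+1}-W_i=2/\zeta+O(\epsilon^2)$. At order $\epsilon^3$ the $i$-th equation gives
\[
\frac{d\Phi^{(3)}}{d\zeta}=\frac2\zeta\,\Phi^{(3)}+\alpha_i'(z_0)\,\zeta,\qquad
\Phi^{(3)}=\zeta^2\big(\alpha_i'(z_0)\log\zeta+{\rm const}\big).
\]
Hence the Painlev\'e property forces every $\alpha_i$ to be constant.

Conversely, let the $\alpha_i$ be constant. By section \ref{s:chain}, each $u_i$ is the potential of a member with $g=1$, so it is meromorphic in $\mathbb C$ by (A). Then $w_i'=\frac12(u_{i+1}-u_i)$ and $w_i^2=\frac12(u_i+u_{i+1})-e_i$ are meromorphic. So is $w_i$, which is constant or equals $(w_i^2)'/(2w_i')$. The substitution \eqref{gauge} preserves meromorphy. This proves (D).

The same quantity $\alpha_i'$ controls the symmetry. The reflection $s_i$ acts by
\[
w_i\mapsto w_i-\frac{\alpha_i}{f_i},\qquad w_{i+1}\mapsto w_{i+1}+\frac{\alpha_i}{f_i},\qquad
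\alpha_i\mapsto-\alpha_i,\qquad\alpha_{i\pm1}\mapsto\alpha_{i\pm1}+\alpha_i .
\]
Substitution in \eqref{chain} leaves only the remainders $\pm\alpha_i'/f_i$, in the equations $i\pm1$. So $s_i$ survives exactly when the $i$-th logarithmic obstruction vanishes identically. \emph{The chain with variable parameters has the Painlev\'e property if and only if all $N$ reflections survive.}

The deformed model of \cite[section 5]{AAGZ} is the case $N=3$ with $\alpha_i'=\frac12\sigma(\eta_{i+2}-\eta_{i+1})$. It therefore has the Painlev\'e property exactly when $\sigma(\eta_i-\eta_j)=0$ for all $i,j$. The choice $\eta_0=\eta_1=0$, $\sigma\eta_2\ne0$, used there for the P$_{\rm II}$ limit, removes only one of the three obstructions. The inconsistent branch noticed in Appendix B of that paper thus reflects a real failure of single-valuedness.

\section{Concluding comments}

The parameters $\alpha_i$ of a chain are differences of zeros of $P^2-\sigma^2Q$, and they can diverge during coalescence. The coefficients of $P$ and $Q$ stay finite. In these parameters the equations and the B\"acklund formula are regular in the limit. The further parameter $\kappa$ brings in P$_{\rm VI}$ and its higher analogues.

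We have not shown that the groups of section \ref{s:back} exhaust the birational symmetries. We expect the members with $\kappa\ne0$, $\mu^2\ne\kappa\nu$ to be equivalent to Sasano's $D^{(1)}_{2n+2}$ systems \cite{Sasano}, but we have neither proved nor used this. The analogue of (D) for even periods is not treated here.

\appendix
\section{The Painlev\'e property for generic parameters}\label{a:gen}

Let $D$ be a disc in the $t$-plane whose closure contains no zero of $g$. It suffices to show that a solution holomorphic near $t_0\in D$ extends meromorphically to $D$. Note that $t'=\sqrt g$ and $z$ are holomorphic functions of $t\in D$.

Call the parameters \emph{generic} if $\kappa\ne0$, $\mu^2\ne\kappa\nu$ and the $2n+2$ zeros of $R$ are simple. In this case we reduce the model to the Schlesinger equations. The reduction is in the spirit of Harnad's duality \cite{Harnad}. Related difference-differential Lax pairs for $n=1$ appear in \cite{Adler,OR}.

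By scaling, and by a common shift of $u$ and $\lambda$, we may assume $\Delta=1-4\lambda$. Put $\lambda=-k(k+1)$ and $\delta=2k+1$, so that $\delta^2=\Delta$. Choose one value $k_j$ over each zero of $R$, and define
\[
A(k)=\frac{(-1)^n\delta}{2\prod_j(k-k_j)}\;G(k+1)\,M\,G(k)^{-1},\qquad
G(k)=\begin{pmatrix}1&0\\-k&1\end{pmatrix}.
\]
Equation \eqref{lax} becomes
\begin{equation}\label{laxA}
A'=Y(k+1)A-AY(k),\qquad Y(k)=\begin{pmatrix}k&1\\u-\frac12&-k\end{pmatrix}.
\end{equation}
From \eqref{M},
\[
G(k+1)MG(k)^{-1}=\begin{pmatrix}\frac12(y-b')+kb&b\\ ub-\frac12(b''+y-\delta b')&\frac12(y+b')-(k+1)b\end{pmatrix}.
\]
Using $\delta y=Z$ and $t''=t+\mu$, we obtain
\[
A={\rm diag}(\rho_+,\rho_-)+\sum_j\frac{A_j}{k-k_j},\qquad \rho_\pm=t+\mu\pm t' .
\]
Here $\rho_\pm'=\pm\rho_\pm$, $\rho_+\rho_-=\mu^2-\nu\ne0$ and $\rho_+-\rho_-=2t'\neq0$. So $x=\rho_+/\rho_-$ maps $D$ into $\mathbb C\setminus\{0,1\}$, and $x'=2x$.

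Since $\det(\delta M)=R/4$ vanishes at $k_j$, each $A_j$ has rank at most one. Write $A_j=\beta_j\gamma_j$ at $t_0$, as a column times a row. Extend the factors by
\[
\beta_j'=Y(k_j+1)\beta_j,\qquad \gamma_j'=-\gamma_jY(k_j).
\]
The residues of \eqref{laxA} show that $A_j=\beta_j\gamma_j$ near $t_0$. The constant term of \eqref{laxA} at $k=\infty$ gives
\[
Y_{12}=\frac{2\sum_j\beta_{j1}\gamma_{j2}}{\rho_+-\rho_-},\qquad
Y_{21}=\frac{2\sum_j\beta_{j2}\gamma_{j1}}{\rho_+-\rho_-}.
\]
Define matrices of size $2n+2$ by $K={\rm diag}(k_j)$, $(X_1)_{ij}=\gamma_{i1}\beta_{j1}/\rho_+$ and $(X_2)_{ij}=\gamma_{i2}\beta_{j2}/\rho_-$. The last two displays give
\[
X_1'=[X_1,K]+\frac{2[X_1,X_2]}{x-1},\qquad X_2'=-[X_2,K]-\frac{2x[X_1,X_2]}{x-1}.
\]
Hence $C_x=-e^{-zK}X_1e^{zK}$, $C_1=-e^{-zK}X_2e^{zK}$ and $C_0=-K-C_1-C_x$ satisfy the Schlesinger equations
\[
\frac{dC_0}{dx}=\frac{[C_x,C_0]}{x},\qquad \frac{dC_1}{dx}=\frac{[C_x,C_1]}{x-1},\qquad C_0+C_1+C_x=-K .
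\]

By Malgrange's theorem \cite{Malgrange} (see also \cite{Miwa}), every local solution of these equations extends meromorphically to the universal cover of $\mathbb C\setminus\{0,1\}$. So $X_1$ and $X_2$ are meromorphic in $D$, and so is ${\rm tr}\,A_j=\rho_+(X_1)_{jj}+\rho_-(X_2)_{jj}$. But
\[
{\rm tr}\,A=\frac{(-1)^n(Z-\delta b)}{2\prod_j(k-k_j)} .
\]
Thus $Z-\delta b$ has meromorphic coefficients. Its part even in $\delta$ is $Z=\Delta v+P$. Therefore $v$ is meromorphic in $D$, and so is $u$ by \eqref{model}.

\section{The Painlev\'e property for all parameters}\label{a:all}

We use two classical extension theorems.
\begin{itemize}
\item (Rothstein; see \cite[section 4]{JP}.) Let $E$ and $D_0\subset D$ be discs, and let $f$ be holomorphic on $E\times D_0$. If $f(\epsilon,\cdot)$ extends meromorphically to $D$ for every $\epsilon\in E$, then $f$ extends meromorphically to $E\times D$.

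\item (Levi, Thullen; see \cite{Siu}.) Let $\Sigma$ be an irreducible hypersurface in a complex manifold $X$, and let $\Omega$ be an open set that meets $\Sigma$. Every meromorphic function on $(X\setminus\Sigma)\cup\Omega$ extends meromorphically to $X$.
\end{itemize}

Regard $\kappa$, $\sigma^2$, $P$, $\nu$ and the $4n+1$ initial values of \eqref{lin} at $t_0$ as a point of an affine space. The coefficients of $Q$ are polynomial functions on this space, so the non-generic points form an algebraic subset. It is a proper subset, since every $F$ with $g(t_0)\ne0$ occurs, by section \ref{s:eq}.

Take any solution, and join its data to a generic point by a complex line. Let $\epsilon$ be a coordinate on the line that vanishes at the given solution. For small $r$ the following hold:
\begin{itemize}
\item the data are generic for $0<|\epsilon|<r$;
\item $g$ has no zero in $\overline D$ for $|\epsilon|<r$;
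\item $u,v_1,\dots,v_n$ are holomorphic on $\Omega=\{|\epsilon|<r\}\times D_0$, for a small disc $D_0$ about $t_0$.
\end{itemize}
Let $f$ be one of these functions. By Appendix \ref{a:gen} and the first theorem, applied over small discs $E$, it extends meromorphically to $\{0<|\epsilon|<r\}\times D$. By the second theorem, with $\Sigma=\{0\}\times D$, it extends to $\{|\epsilon|<r\}\times D$. Its polar set misses $\{0\}\times D_0$, so it does not contain $\Sigma$. Hence $f(0,\cdot)$ is meromorphic in $D$. This completes the proof of (A).

\end{document}
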